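\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title[Noether's theorem for complete intersection curves]
{Max Noether's theorem for complete intersection curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the largest dimension of a linear series of given degree on a smooth complete intersection curve. For plane curves this number is given by a classical theorem of Max Noether. We determine it for complete intersections in $\PP^3$, for all types and all degrees. The answer is the counting function of a numerical semigroup with three generators. We also show that every special series cut out by all the surfaces of a fixed degree is the only series with its degree and dimension. In $\PP^n$ we prove the corresponding statements for general complete intersections in all degrees, and for all smooth complete intersections in an explicit range of degrees. For each type we construct a smooth curve that attains the bound in every degree. As an application, if all the equations have degree at least four, then every nonconstant morphism of degree less than that of the curve is a linear projection.
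\end{abstract}

\maketitle

\section{Introduction}\label{intro-section}

Let $C\subset\PP^n$ be a smooth complex curve that is the complete intersection of forms $f_1,\ldots,f_m$, $m=n-1$, of degrees $2\leq a_1\leq\cdots\leq a_m$. The sequence $(a_1,\ldots,a_m)$ is the \textit{type} of $C$. We set
$$
d=a_1\cdots a_m,\qquad s=\sum_{i=1}^m(a_i-1),\qquad w_i=a_{i+1}\cdots a_m\ \ (0\leq i\leq m),
$$
so that $w_0=d$ and $w_m=1$. The curve has degree $d$ and canonical bundle $\cO_C(s-2)$. Its genus is denoted by $g$. The \textit{gonality sequence} of $C$ \cite{LM} is
$$
d_r(C):=\min\{\deg A\mid A\in{\rm Pic}(C),\ h^0(A)\geq r+1\},\qquad r\geq 0.
$$
We are interested in two questions:
\begin{itemize}
\item[(a)] How small can $d_r(C)$ be for a curve of a given type?
\item[(b)] Is $\cO_C(k)$ determined by its degree and its number of sections when $0\leq k\leq s-2$?
\end{itemize}

For plane curves both are answered by a theorem of Max Noether \cite{Noether}, whose proof was completed by Ciliberto \cite{Cil} and Hartshorne \cite{Har}. The gonality sequence of a smooth plane curve of degree $d$ lists the elements of the semigroup generated by $d-1$ and $d$.

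In $\PP^3$, Ciliberto and Lazarsfeld \cite{CL} proved that the planes cut out the only simple $g^3_d$ if $d>4$, and their method also applies to surfaces of small degree. They expected similar uniqueness results for large classes of projective curves. Basili \cite{Bas} computed the gonality and the Clifford index, and Chiantini and Ciliberto \cite{CC} gave bounds of Halphen type for series on space curves. The gonality sequence of curves on a smooth quadric is computed in \cite{CDJP}. In $\PP^n$, Lazarsfeld \cite[Exercise~4.12]{Laz} showed that $d_1(C)\geq d-w_1$. Hotchkiss, Lau and Ullery \cite{HLU} showed that morphisms of degree less than $d$ are projections when $4\leq a_1<a_2$, and they computed the gonality of general curves of many types.

Our answers are expressed in terms of the numerical semigroup
$$
\Lambda:=\langle d,\ d-w_1,\ \ldots,\ d-w_m\rangle=\{0=\lambda_0<\lambda_1<\lambda_2<\cdots\}
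$$
and its counting function $\ell(e):=|\{\lambda\in\Lambda\mid\lambda\leq e\}|$. One has $\ell(kd)=h^0(\cO_C(k))$ for all $k$ (Lemma~\ref{counting}). We say that a line bundle $A$ on $C$ \textit{satisfies Noether's bound} if
\begin{itemize}
\item[(N1)] $h^0(A)\leq\ell(\deg A)$, and
\item[(N2)] $A\simeq\cO_C(k)$ whenever $\deg A=kd$, $0\leq k\leq s-2$, and $h^0(A)=\ell(kd)$.
\end{itemize}
Condition (N1) holds for all $A$ if and only if $d_r(C)\geq\lambda_r$ for all $r$. The case $r=1$ is Lazarsfeld's inequality. From now on $n\geq 3$.

In Section~\ref{growth-section} we reduce Noether's bound to an isoperimetric inequality for the first difference of the function $j\mapsto h^0(A(j))$. In Section~\ref{space-section} we prove this inequality for space curves, by working with subspaces of the function field. The result is the following.

\medskip
\noindent\textbf{Theorem~\ref{space-theorem}.}\textit{ Every line bundle on a smooth complete intersection curve of type $(a,b)$ in $\PP^3$ satisfies Noether's bound, with $\Lambda=\langle ab-b,\,ab-1,\,ab\rangle$.}
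\medskip

The bound cannot be improved for any type or any degree, in any $\PP^n$. Together, the preceding theorem and the next one settle questions (a) and (b) in $\PP^3$.

\medskip
\noindent\textbf{Theorem~\ref{extremal-theorem}.}\textit{ For every type there is a smooth complete intersection curve $C_0$ on which every line bundle satisfies Noether's bound, and such that $d_r(C_0)=\lambda_r$ for all $r$.}
\medskip

For $n\geq 4$ we prove Noether's bound in two situations.

\medskip
\noindent\textbf{Theorem~\ref{general-theorem}.}\textit{ Every line bundle on a general complete intersection curve of any type satisfies Noether's bound.}
\medskip

\noindent\textbf{Theorem~\ref{low-theorem}.}\textit{ On any smooth complete intersection curve, every line bundle of degree $e$ with $\min\{e,\,2g-2-e\}<a_1d/4$ satisfies Noether's bound.}
\medskip

Theorem~\ref{low-theorem} uses the recent proof of the Eisenbud--Green--Harris conjecture \cite{OAI}; none of our other theorems depends on it. It also uses the vector bundle method of \cite{Laz,HLU}. We replace the Noether--Lefschetz theorem of \cite{HLU} by a direct computation over a function field. This removes the hypothesis $a_1<a_2$ from their theorem on projections (Corollary~\ref{projection}).

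One case remains open. For $n\geq4$ we do not prove Noether's bound for an arbitrary smooth curve in the degrees not covered by Theorem~\ref{low-theorem}. Section~\ref{examples-section} gives numerical examples, one of which shows the extent of this gap. Standard facts on linear series can be found in \cite{ACGH}, and on semistable sheaves in \cite{HL}.

\section{Preliminaries: boxes and numerical semigroups}\label{prelim-section}

This section describes $\Lambda$ in terms of a box of lattice points and recalls the isoperimetric theorem for that box. Here we allow $m=1$. Let
$$
B:=\{u\in\ZZ^m\mid 0\leq u_i<a_i\text{ for all }i\},\qquad |u|:=\sum_i u_i,\qquad w(u):=\sum_i u_iw_i.
$$
We call $|u|$ the \textit{degree} of $u$. Inequalities between vectors refer to the lexicographic order, in which first coordinates are compared first. The map $w$ is an increasing bijection from $B$ onto $\{0,\ldots,d-1\}$. The Hilbert series of a complete intersection gives
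$$
N(k):=h^0(\cO_C(k))=\sum_{u\in B}\max\{k+1-|u|,\,0\},\qquad k\in\ZZ.
$$

\begin{lemma}\label{counting}
The elements of $\Lambda$ are the integers $kd-w(u)$ with $u\in B$ and $k\geq|u|$, and this representation is unique. For $k\in\ZZ$ and $0\leq D\leq d$ one has
\begin{equation}\label{ell-formula}
\ell(kd-D)=N(k)-|\{u\in B\mid |u|\leq k,\ w(u)<D\}|.
\end{equation}
\end{lemma}

\begin{proof}
By definition, $\Lambda$ consists of the integers $kd-\sum_i v_iw_i$ with $v\in\mathbb{N}^m$ and $|v|\leq k$. If $v_i\geq a_i$, we use $a_iw_i=w_{i-1}$. That is, we lower $v_i$ by $a_i$, and we raise $v_{i-1}$ by $1$ if $i>1$ or lower $k$ by $1$ if $i=1$. This preserves the inequality $|v|\leq k$ and decreases $|v|$, so we eventually get $v\in B$. Uniqueness follows by reducing modulo $d$.

An element $k'd-w(u)$ is at most $kd-D$ if and only if either $k'<k$, or $k'=k$ and $w(u)\geq D$. This gives Eq.~\eqref{ell-formula}.
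\end{proof}

For $u\in\mathbb{N}^m$ and $i\geq0$, the \textit{truncation} $u^{(i)}$ is the vector whose $j$-th partial sum is $\min\{i,\,u_1+\cdots+u_j\}$ for each $j$. It is the largest vector of degree $\min\{i,|u|\}$ that is coordinatewise at most $u$. Note that $(u^{(i+1)})^{(i)}=u^{(i)}$.

The \textit{simplicial order} lists $B$ by increasing degree, and lists the elements of each degree in decreasing lexicographic order. Let $I_\rho$ be its initial segment with $\rho$ elements. For $X\subset B$, let $X^+$ be the set of points of $B$ that lie in $X$ or differ from a point of $X$ by $\pm1$ in a single coordinate. We set
$$
\Psi(\rho):=|I_\rho^+|,\qquad 0\leq\rho\leq d.
$$
The function $\Psi$ is nondecreasing, $\Psi(0)=0$, and $\Psi(\rho)\geq\rho$.

\begin{lemma}\label{truncation}
{\rm(a)} If $u\geq v$, then $u^{(i)}\geq v^{(i)}$ for all $i\geq0$.

{\rm(b)} The set $I_\rho^+$ is an initial segment of the simplicial order.
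\end{lemma}

\begin{proof}
(a): Comparing two vectors is the same as comparing their sequences of partial sums. Consider the first partial sum at which $u$ and $v$ differ. After truncation, either the strict inequality survives, or both sums become $i$. In the second case all later sums are also $i$.

(b): If $\rho>0$, then $I_\rho=\{|u|<i\}\cup\{|u|=i,\ u\geq v\}$ for some $v$ of degree $i$. Hence $I_\rho^+=\{|u|\leq i\}\cup\{|u|=i+1,\ u^{(i)}\geq v\}$, which is an initial segment by (a).
\end{proof}

The next result is the vertex-isoperimetric theorem for a product of paths, due to Moghadam and to Bollob\'as and Leader. Recall that $a_1\leq\cdots\leq a_m$.

\begin{theorem}\cite{Mog,BL}\label{grid}
For every $X\subset B$ one has $|X^+|\geq\Psi(|X|)$.
\end{theorem}

\section{Growth of Hilbert functions of line bundles}\label{growth-section}

Here we give two sufficient conditions for Noether's bound. For a line bundle $A$ on $C$ we set
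$$
\rho_j(A):=h^0(A(j))-h^0(A(j-1)),\qquad j\in\ZZ.
$$
These integers lie between $0$ and $d$.

\begin{definition}
A line bundle $A$ is \textit{persistent} if, for every $\lambda\in\Lambda$ with $h^0(A)\geq\ell(\lambda)$, one has $h^0(A(j))\geq\ell(\lambda+jd)$ for all $j\geq0$.
\end{definition}

\begin{lemma}\label{persistent-noether}
A persistent line bundle satisfies Noether's bound.
\end{lemma}

\begin{proof}
We may assume $h^0(A)=r+1\geq1$, so that $h^0(A)=\ell(\lambda_r)$. By Eq.~\eqref{ell-formula} and Riemann--Roch, $\ell(e)=e+1-g$ for $e\gg0$. Hence persistence for $j\gg0$ gives $\deg A\geq\lambda_r$, which is (N1).

In the situation of (N2), take $\lambda=kd$ and $j=s-2-k$. Then $A(j)$ has degree $2g-2$ and at least $N(s-2)=g$ independent sections. It is therefore the canonical bundle, and $A\simeq\cO_C(k)$.
\end{proof}

\begin{proposition}\label{growth}
If $\rho_{j+1}(A)\geq\Psi(\rho_j(A))$ for all $j\in\ZZ$, then $A$ is persistent.
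\end{proposition}

\begin{proof}
Write $\rho_j=\rho_j(A)$. Let $\lambda=kd-w(v)$ with $v\in B$ and $|v|\leq k$, and assume $h^0(A)\geq\ell(\lambda)$. For $i\in\ZZ$ set
$$
\varepsilon_i:=|\{u\in B\mid |u|<i\}|+|\{u\in B\mid |u|=i,\ u>v\}|.
$$
Eq.~\eqref{ell-formula} with $D=w(v)+1$ shows that $\varepsilon_i=\ell(id-D)-\ell((i-1)d-D)$. Since $\lambda+jd\in\Lambda$ for $j\geq0$, we get
\begin{equation}\label{sum-formula}
\ell(\lambda+jd)=1+\sum_{i\leq k+j}\varepsilon_i\qquad\text{for }j\geq0.
\end{equation}
As $h^0(A)=\sum_{i\leq k}\rho_{i-k}$, there is $i_0\leq k$ with $\rho_{i_0-k}>\varepsilon_{i_0}$. The sequence $\rho_j$ is nondecreasing and $\varepsilon_i=0$ for $i\leq0$, so we may take $i_0\geq0$.

For $i\geq0$ consider the initial segment
$$
E_i:=\{u\in B\mid |u|<i\}\cup\{u\in B\mid |u|=i,\ u\geq v^{(i)}\}.
$$
Let $u$ have degree $i$. By Lemma~\ref{truncation}(a), $u>v$ implies $u\geq v^{(i)}$, and $u\leq v$ implies $u\leq v^{(i)}$. Thus $\varepsilon_i\leq|E_i|\leq\varepsilon_i+1$.

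Next we check that $E_{i+1}\subset E_i^+$. All points of degree at most $i$ lie in $E_i^+$; for $i=0$ this holds because $E_0=\{0\}$. If $u\in E_{i+1}$ has degree $i+1$, then $u^{(i)}\geq v^{(i)}$, so $u$ is adjacent to the point $u^{(i)}$ of $E_i$.

Therefore $\rho_{i_0-k}\geq|E_{i_0}|$ and $\Psi(|E_i|)\geq|E_{i+1}|$. By induction, $\rho_{i-k}\geq|E_i|\geq\varepsilon_i$ for all $i\geq i_0$. Using Eq.~\eqref{sum-formula}, for $j\geq0$ we obtain
$$
h^0(A(j))=h^0(A)+\rho_1+\cdots+\rho_j\geq\ell(\lambda)+\varepsilon_{k+1}+\cdots+\varepsilon_{k+j}=\ell(\lambda+jd).
$$
\end{proof}

\section{Complete intersections in three-space}\label{space-section}

We now verify the hypothesis of Proposition~\ref{growth} for space curves. The generic member of a pencil of plane sections is a single closed point of a plane over $\CC(t)$. The main step is an isoperimetric inequality for subspaces of its residue field. For subspaces $U,V$ of an algebra, $UV$ denotes the span of the products.

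\begin{lemma}\label{plane-lemma}
Let $K$ be a field and let $W$ be a finite-dimensional $K$-subspace of the field of rational functions $K(X,Y)$. If $\beta=\dim(W+XW+YW)-\dim W$, then $\dim W\leq\binom{\beta}{2}$.
\end{lemma}

\begin{proof}
After clearing denominators we may assume $W\subset K[X,Y]$. Let $E\subset\mathbb{N}^2$ be the set of leading exponents of $W$ for some monomial order. Then $|E|=\dim W$, and the set
$$
\partial E:=\big((E+(1,0))\cup(E+(0,1))\big)\setminus E
$$
has at most $\beta$ elements. To each $p\in E$ assign the first point outside $E$ to the right of $p$ and the first point outside $E$ above $p$. These are two distinct points of $\partial E$, and $p$ is their coordinatewise minimum. Hence $|E|\leq\binom{\beta}{2}$.
\end{proof}

\begin{proposition}\label{field-prop}
Let $L=K[x,y]$ be a separable field extension of degree $d$. Assume that the closed point $Z={\rm Spec}(L)\subset\mathbb{A}^2_K\subset\PP^2_K$ lies on no curve of degree less than $a$, where $a\geq2$. Let $V=K+Kx+Ky$, let $U\neq0$ be a $K$-subspace of $L$, and set $\beta=\dim UV-\dim U$. Then at least one of the following holds:
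$$
{\rm(i)}\ \dim U\leq\binom{\beta}{2},\qquad{\rm(ii)}\ \beta\geq a,\qquad{\rm(iii)}\ d-\dim U\leq\binom{\beta+1}{2}.
$$
\end{proposition}

\begin{proof}
We use induction on $\dim U$. Let $F=K(X,Y)$ and consider the $F$-linear map
$$
\mu\colon(U\otimes F)^2\longrightarrow UV\otimes F,\qquad(p,q)\longmapsto(x-X)p+(y-Y)q.
$$

\textit{Case 1: $\mu$ is not surjective.} Take a nonzero $F$-linear functional that vanishes on the image of $\mu$, and restrict it to $UV$. This gives a nonzero $K$-linear map $\psi\colon UV\to F$ with
$$
\psi(xp)=X\psi(p),\qquad\psi(yp)=Y\psi(p)\qquad\text{for }p\in U.
$$
Set $W=\psi(U)$ and $U_1=U\cap\ker\psi$. Then $\psi(UV)=W+XW+YW$, so $W\neq0$. Moreover $U_1V\subset\ker\psi$. Therefore $\beta\geq\beta'+\beta''$, where
$$
\beta'=\dim U_1V-\dim U_1,\qquad\beta''=\dim(W+XW+YW)-\dim W.
$$
By Lemma~\ref{plane-lemma}, $\dim W\leq\binom{\beta''}{2}$. If $U_1=0$, or if $U_1$ satisfies (i), then
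$$
\dim U\leq\binom{\beta'}{2}+\binom{\beta''}{2}\leq\binom{\beta}{2}.
$$
Otherwise, by induction, $U_1$ satisfies (ii) or (iii). Then so does $U$, because $\beta\geq\beta'$ and $\dim U\geq\dim U_1$.

\textit{Case 2: $\mu$ is surjective.} For $j\geq0$ set $W_j=UV^j$ and $\beta_j=\dim W_{j+1}-\dim W_j$. Since $L$ is a field generated by $V$, one has $\beta_j=0$ only if $W_j=L$.

Identify $V$ with the space of linear forms on $\PP^2_K$. Let $M$ be the kernel of $V\otimes\cO\to\cO(1)$. It is a bundle of rank $2$ and degree $-1$, and its fiber at a point consists of the linear forms vanishing there. Multiplication in $L$ gives a Koszul complex
\begin{equation}\label{koszul}
W_j\otimes\textstyle\bigwedge^2M\longrightarrow W_{j+1}\otimes M\longrightarrow W_{j+2}\otimes\cO.
\end{equation}
At the generic point, $M$ has the basis $x-X$, $y-Y$. There the first map is injective. The second is surjective, as one sees by multiplying the image of $\mu$ by $V^{j+1}$. Comparing ranks, we get $\beta_{j+1}\leq\beta_j$.

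We claim that $\beta_{j+1}=\beta_j>0$ implies $\beta_j\geq a$. The algebra $L\otimes\overline{K}$ is the algebra of functions on the $d$ geometric points of $Z$. Suppose that the first map of \eqref{koszul} is not injective at a geometric point $P$. Then some nonzero function in $W_j\otimes\overline{K}$ is killed by all linear forms vanishing at $P$. So $P$ belongs to $Z$, and its indicator function lies in $W_j\otimes\overline{K}$. The Galois group permutes the points of $Z$ transitively, so all indicator functions lie in this space. This gives $W_j=L$, contrary to $\beta_j>0$.

Thus the cokernel of the first map is a vector bundle. It has degree $-\beta_j$ and rank $2\dim W_{j+1}-\dim W_j=\dim W_{j+2}$. Its map to $W_{j+2}\otimes\cO$ is generically an isomorphism, so the determinant is a nonzero form of degree $\beta_j$. At a geometric point $P$ of $Z$, the image of this map consists of functions vanishing at $P$, whereas a nonzero element of $W_{j+2}\subset L$ vanishes nowhere on $Z$. Hence the determinant vanishes on $Z$, and $\beta_j\geq a$, as claimed.

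If (ii) fails, the sequence $\beta=\beta_0,\beta_1,\ldots$ therefore decreases strictly until it reaches $0$. Then $d-\dim U=\sum_j\beta_j\leq\binom{\beta+1}{2}$, which is (iii).
\end{proof}

\begin{lemma}\label{rectangle}
Let $m=2$ and $(a_1,a_2)=(a,b)$. Let $1\leq\rho\leq d$ and $\beta\geq0$ be integers. If $\rho\leq\binom{\beta}{2}$, or $\beta\geq a$, or $d-\rho\leq\binom{\beta+1}{2}$, then $\Psi(\rho)\leq\rho+\beta$.
\end{lemma}

\begin{proof}
Let $h(i)$ be the number of points of $B$ of degree $i$, so that $h(i)=\min\{i+1,\,a,\,s+1-i\}$ for $0\leq i\leq s+1$. The segment $I_\rho$ consists of all points of degree less than some $i$, together with the $q\geq1$ points of degree $i$ with largest first coordinate. These $q$ points have at most $q+1$ neighbors of degree $i+1$, and at most $q$ if $i\geq a-1$. Hence
$$
\Psi(\rho)-\rho\leq i+2\ \text{ if }i\leq a-2,\qquad\Psi(\rho)-\rho\leq h(i)\ \text{ if }i\geq a-1.
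$$
In particular $\Psi(\rho)-\rho\leq a$, and we may assume $\beta<a$.

If $\rho\leq\binom{\beta}{2}$, then $i\leq\beta-2$ and the first inequality applies. If $d-\rho\leq\binom{\beta+1}{2}$, then $I_\rho$ contains all points of degree at most $s-\beta$. When it contains no other point, $\Psi(\rho)-\rho=h(s-\beta+1)=\beta$. Otherwise $i\geq s-\beta+1\geq b$, and the second inequality gives $\Psi(\rho)-\rho\leq h(i)\leq\beta$.
\end{proof}

\begin{theorem}\label{space-theorem}
Every line bundle on a smooth complete intersection curve of type $(a,b)$ in $\PP^3$ satisfies Noether's bound, with $\Lambda=\langle ab-b,\,ab-1,\,ab\rangle$.
\end{theorem}

\begin{proof}
Choose coordinates such that the line $x_0=x_1=0$ misses $C$, and let $\pi=(x_0:x_1)\colon C\to\PP^1$. Set $t=x_1/x_0$, $K=\CC(t)$, $L=\CC(C)$, $x=x_2/x_0$ and $y=x_3/x_0$. The generic fiber $Z={\rm Spec}(L)$ of $\pi$ is the section of $C_K$ by the plane $x_1=tx_0$. It is a complete intersection of type $(a,b)$ in that plane, so it lies on no curve of degree less than $a$.

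Let $A$ be a line bundle and identify its generic fiber with $L$. Let $U_j\subset L$ be the $K$-span of $x_0^{-j}H^0(A(j))$. If $\pi_*A=\bigoplus_i\cO(-c_i)$, then
$$
\dim_KU_j=|\{i\mid c_i\leq j\}|=\rho_j(A).
$$
Clearly $U_jV\subset U_{j+1}$ for $V=K+Kx+Ky$. By Proposition~\ref{field-prop} and Lemma~\ref{rectangle}, we get $\rho_{j+1}(A)\geq\Psi(\rho_j(A))$ when $U_j\neq0$. The inequality is trivial when $U_j=0$. The result follows from Proposition~\ref{growth} and Lemma~\ref{persistent-noether}.
\end{proof}

\section{Extremal curves and general complete intersections}\label{general-section}

In this section the type is arbitrary. We construct a curve with a point whose Weierstrass semigroup is $\Lambda$, and we bound its linear series by looking at pole orders. This use of pole orders comes from the Feng--Rao bound in coding theory; see \cite{DFGL} for semigroups with two generators and \cite{FGHL} for the second Feng--Rao number of telescopic semigroups. We first transfer Theorem~\ref{grid} to a cyclic group.

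\begin{lemma}\label{cyclic}
For every $X\subset\ZZ/d\ZZ$ one has $|X+\{0,w_1,\ldots,w_m\}|\geq\Psi(|X|)$.
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=1$ the assertion is that $|X\cup(X+1)|\geq\min\{|X|+1,d\}$ when $X\neq\emptyset$, which is clear.

Let $m>1$ and $a=a_m$. Objects attached to the type $(a_1,\ldots,a_{m-1})$ are marked with a prime; thus $w_i=aw_i'$ for $i<m$. Set $Y=X+\{0,w_1,\ldots,w_m\}$. For $j\in\ZZ/a\ZZ$, let $x_j$ be the number of elements of $X$ congruent to $j$ modulo $a$. Each congruence class is a translate of $a\ZZ/d\ZZ\simeq\ZZ/d'\ZZ$. By induction, and because $w_m=1$,
$$
|Y|\geq\sum_{j\in\ZZ/a\ZZ}\max\{\Psi'(x_j),\,x_{j-1}\}.
$$
Let $y_0\geq\cdots\geq y_{a-1}$ be the numbers $x_j$ in decreasing order, and set $y_{-1}=0$. We claim that
\begin{equation}\label{rearrange}
\sum_{j\in\ZZ/a\ZZ}\max\{\Psi'(x_j),\,x_{j-1}\}\geq\sum_{j=0}^{a-1}\max\{\Psi'(y_j),\,y_{j-1}\}.
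\end{equation}
It suffices to compare, for each $\tau\geq1$, the numbers of summands that are at least $\tau$. Let $P=\{j\mid x_j\geq\tau\}$ and $Q=\{j\mid\Psi'(x_j)\geq\tau\}$, so that $P\subset Q$. On the left the number is $|Q\cup(P+1)|$. On the right it is $|Q|$ if $P=\emptyset$, and it is $\max\{|Q|,\min\{|P|+1,a\}\}$ otherwise. In the latter case $|P\cup(P+1)|\geq\min\{|P|+1,a\}$, and the claim follows.

Consider the subset $T=\bigcup_{j}\big(I'_{y_j}\times\{j\}\big)$ of $B$, which has $|X|$ elements. The $j$-th slice of $T^+$ is $(I'_{y_j})^+\cup I'_{y_{j-1}}$. By Lemma~\ref{truncation}(b), one of these two sets contains the other. Hence the right side of Eq.~\eqref{rearrange} is $|T^+|$, and $|T^+|\geq\Psi(|X|)$ by Theorem~\ref{grid}.
\end{proof}

\begin{theorem}\label{extremal-theorem}
For every type there is a smooth complete intersection curve $C_0$ on which every line bundle satisfies Noether's bound, and such that $d_r(C_0)=\lambda_r$ for all $r$.
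\end{theorem}

\begin{proof}
Let $x_0,\ldots,x_m,z$ be coordinates on $\PP^n$. For general $c_1,\ldots,c_m\in\CC$, define $C_0$ by
\begin{equation}\label{hyperflex}
x_i^{a_i}=x_{i-1}z^{a_i-1}+c_ix_0^{a_i},\qquad i=1,\ldots,m.
\end{equation}
The hyperplane $x_0=0$ meets $C_0$ only at $P=(0:\cdots:0:1)$, so $C_0$ is a complete intersection curve. It is smooth at $P$, where the linear parts of the equations are $x_0,\ldots,x_{m-1}$. In the chart $x_0=1$ it is a general fiber of a polynomial map $\mathbb{A}^{m+1}\to\mathbb{A}^m$, so it is smooth there too.

The divisor of $x_0$ is $dP$. From Eq.~\eqref{hyperflex} we get ${\rm ord}_P(x_i)=w_i$, by induction on $i$. Thus the functions $z/x_0$ and $x_i/x_0$ are regular away from $P$, and their poles at $P$ have orders $d$ and $d-w_i$. In particular
\begin{equation}\label{attained}
h^0(\cO_{C_0}(eP))\geq\ell(e)\qquad\text{for all }e.
\end{equation}

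Let $A$ be a line bundle on $C_0$. Let $\Gamma$ be the set of integers $-{\rm ord}_P(\sigma)$, where $\sigma$ runs over the nonzero sections of $A$ on $C_0\setminus\{P\}$. Then $\Gamma+\Lambda\subset\Gamma$, and $h^0(A(j))$ is the number of elements of $\Gamma$ that are at most $jd$. Let $X_j\subset\ZZ/d\ZZ$ be the set of classes of $-\gamma$, for $\gamma\in\Gamma$ with $\gamma\leq jd$. Since $\Gamma+d\subset\Gamma$, one has $|X_j|=\rho_j(A)$. Adding the generators of $\Lambda$ to $\gamma$ shows that
$$
X_j+\{0,w_1,\ldots,w_m\}\subset X_{j+1}.
$$
By Lemma~\ref{cyclic}, $\rho_{j+1}(A)\geq\Psi(\rho_j(A))$. Hence $A$ satisfies Noether's bound, by Proposition~\ref{growth} and Lemma~\ref{persistent-noether}. It follows that Eq.~\eqref{attained} is an equality and that $d_r(C_0)=\lambda_r$.
\end{proof}

\begin{corollary}\label{duality}
A line bundle $A$ on a smooth complete intersection curve satisfies Noether's bound if and only if $A^{-1}(s-2)$ does.
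\end{corollary}

\begin{proof}
On $C_0$ one has $h^0(\cO_{C_0}(eP))=\ell(e)$, and $(2g-2)P$ is a canonical divisor. So $\ell(e)-\ell(2g-2-e)=e+1-g$ for all $e$. Now apply Riemann--Roch to $A$.
\end{proof}

\begin{theorem}\label{general-theorem}
Every line bundle on a general complete intersection curve of any type satisfies Noether's bound.
\end{theorem}

\begin{proof}
Let $\mathcal{H}$ be the irreducible variety of tuples $(f_1,\ldots,f_m)$ that define smooth curves. Let $\mathcal{W}^r_e\to\mathcal{H}$ be the relative Brill--Noether scheme, which is proper over $\mathcal{H}$. By Theorem~\ref{extremal-theorem}, it suffices to show that the curves on which Noether's bound fails form a closed set.

For $e<0$ and for $e>2g-2$, every line bundle of degree $e$ has $\ell(e)$ independent sections. So (N1) fails exactly on the union of the images of the schemes $\mathcal{W}^{\ell(e)}_e$ with $0\leq e\leq2g-2$. This set is closed.

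Let $0\leq k\leq s-2$ and $\mathcal{W}=\mathcal{W}^{N(k)-1}_{kd}$. The bundles $\cO_C(k)$ define a section of $\mathcal{W}\to\mathcal{H}$. The tangent space to the fiber at $\cO_C(k)$ is the annihilator of the image of
$$
H^0(\cO_C(k))\otimes H^0(\cO_C(s-2-k))\longrightarrow H^0(\cO_C(s-2)),
$$
see \cite[Chapter~IV, Proposition~4.2]{ACGH}. This map is surjective because $C$ is projectively normal. Thus $\mathcal{W}\to\mathcal{H}$ is unramified along the section, and the section is open in $\mathcal{W}$. The image of its complement is closed in $\mathcal{H}$. Outside the set where (N1) fails, this image is exactly the locus where (N2) fails for the given $k$.
\end{proof}

\section{Series of low degree on arbitrary complete intersections}\label{low-section}

Let $C$ be any smooth complete intersection curve. We first show that a globally generated line bundle of low degree is a subsheaf of $\cO_C(a_1)$, and then that such subsheaves are persistent. The use of Bogomolov's inequality in the first step follows \cite{Laz,HLU}.

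\begin{proposition}\label{bogomolov}
Let $A$ be a globally generated line bundle on $C$ of degree $e$, where $0<e<a_1d/4$. Then there is an integer $b$ such that
$$
1\leq b<a_1/2,\qquad b(a_1-b)\,d/a_1\leq e,\qquad H^0(A^{-1}(b))\neq0.
$$
\end{proposition}

\begin{proof}
Let $T$ be the affine space of tuples of forms $(h_2,\ldots,h_m)$ with $\deg h_j=a_j-a_1$. Define $\mathcal{S}\subset\PP^n\times T$ by the equations $f_j+h_jf_1=0$ for $2\leq j\leq m$, and let $H$ denote the hyperplane class.

Over the open set $\{f_1\neq0\}$ of $\PP^n$, the scheme $\mathcal{S}$ is a Zariski locally trivial bundle of affine spaces. The subscheme $\mathcal{S}\cap\{f_1=0\}$ equals $C\times T$, which is smooth of codimension $m$ in $\PP^n\times T$. Hence $\mathcal{S}$ is smooth and irreducible, and $C\times T$ is a prime divisor of class $a_1H$. The class group of its complement is generated by $H$. Therefore ${\rm Pic}(\mathcal{S})$ is generated by $H$.

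Let $S$ be the generic fiber of $\mathcal{S}\to T$. It is a smooth complete intersection surface over $K=\CC(T)$, and ${\rm Pic}(S)$ is generated by $H$ because it is a quotient of ${\rm Pic}(\mathcal{S})$. On $S$ one has $C_K\in|a_1H|$ and $H^2=d/a_1$.

Choose two sections that generate $A$, and let $\mathcal{E}$ be the kernel of $\cO_S^2\to A_K$. It is a vector bundle of rank $2$ with $c_1=-a_1H$, $c_2=e$ and $H^0(\mathcal{E})=0$. As $c_1^2=a_1d>4c_2$, Bogomolov's inequality \cite[Theorem~3.4.1]{HL} shows that $\mathcal{E}$ is not slope semistable with respect to $H$ over $\overline{K}$. The maximal destabilizing subsheaf is unique, so it is defined over $K$. We obtain an exact sequence
$$
0\longrightarrow\cO_S(-b)\longrightarrow\mathcal{E}\longrightarrow\mathcal{I}_W(b-a_1)\longrightarrow0,
$$
with $W$ finite and $b<a_1/2$. Since $H^0(\mathcal{E})=0$, one has $b\geq1$. Computing $c_2$ gives $e\geq b(a_1-b)H^2$.

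The nonzero map $\cO_S(-b)\to\cO_S^2$ does not vanish identically on $C_K$, because $b<a_1$. Its restriction to $C_K$ takes values in the kernel of $\cO_{C_K}^2\to A_K$, which is $A_K^{-1}$. Thus $H^0(A^{-1}(b))\otimes K\neq0$.
\end{proof}

The following was proved in \cite[Theorem~1.2]{HLU} under the additional hypothesis $a_1<a_2$.

\begin{corollary}\label{projection}
If $a_1\geq4$, then every nonconstant morphism $\phi\colon C\to\PP^r$ with $\deg\phi^*\cO(1)<d$ is given by linear forms. In particular, the gonality of $C$ is computed by the projection from a linear space of codimension two.
\end{corollary}

\begin{proof}
Proposition~\ref{bogomolov} applies to $A=\phi^*\cO(1)$ and gives $b(a_1-b)<a_1$. Since $a_1-b>a_1/2$, this forces $b=1$. So $A$ is a subsheaf of $\cO_C(1)$, and its sections come from linear forms.
\end{proof}

We shall use the Eisenbud--Green--Harris conjecture \cite{EGH} in the form below. It was proved in \cite{OAI}; the passage to lexicographic segments is the theorem of Clements and Lindstr\"om \cite{ClL}.

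\begin{theorem}\cite[Corollaries~1.2 and~1.3]{OAI}\label{egh}
Let $I\subset\CC[y_1,\ldots,y_n]$ be a homogeneous ideal containing a regular sequence of degrees $2\leq b_1\leq\cdots\leq b_n$. There is a subset $O$ of $\prod_i\{0,\ldots,b_i-1\}$, closed under lowering coordinates, with the following property. For each $j$, the points of $O$ of degree $j$ are the $\dim(\CC[y]/I)_j$ lexicographically smallest points of degree $j$ of this box.
\end{theorem}

\begin{proposition}\label{subsheaf}
If $H^0(A^{-1}(a_1))\neq0$, then $A$ is persistent.
\end{proposition}

\begin{proof}
Set $a=a_1$ and write $A=\cO_C(a)\otimes\cO_C(-D)$ with $D$ effective. Let $\lambda=kd-w(v)$ with $v\in B$ and $|v|\leq k$, and assume $h^0(A)\geq\ell(\lambda)$. In particular $A$ has a nonzero section. If $k=0$, multiplication by this section gives $h^0(A(j))\geq N(j)=\ell(jd)$. So we may assume $k\geq1$. From $N(k-1)<\ell(\lambda)\leq h^0(A)\leq N(a)$ we get $k\leq a$.

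A nonzero section of $A$ comes from a form $f_0$ of degree $a$ that vanishes on $D$ but not on $C$. Thus the saturated ideal of $D$ contains the regular sequence $f_0,\ldots,f_m$. Reduce modulo a general linear form and apply Theorem~\ref{egh}. We get a subset $O$ of the box $\widetilde{B}=\{0,\ldots,a-1\}\times B$ such that the Hilbert function of $D$ in degree $i$ is $|O_{\leq i}|$. Here a subscript restricts the degree. By projective normality,
\begin{equation}\label{h0-formula}
h^0(A(j))=N(a+j)-|O_{\leq a+j}|.
\end{equation}
Let $\tilde v=(a-k,v)\in\widetilde{B}$, a point of degree at most $a$, and let $O^*=\{u\in\widetilde{B}\mid u<\tilde v\}$. Counting the points of $O^*$ according to their first coordinate gives
$$
|O^*_{\leq a+j}|=N(a+j)-N(k+j)+|\{u\in B\mid u<v,\ |u|\leq k+j\}|.
$$
Hence, by Eq.~\eqref{ell-formula},
\begin{equation}\label{ell-star}
\ell(\lambda+jd)=N(a+j)-|O^*_{\leq a+j}|.
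\end{equation}
Our assumption therefore says that $|O_{\leq a}|\leq|O^*_{\leq a}|$.

We claim that $O_{>a}\subset O^*$. Otherwise there is $p\in O$ with $|p|>a$ and $p\geq\tilde v$. Let $u\leq\tilde v$ be a point of $\widetilde{B}$ of degree $i\leq a$. By Lemma~\ref{truncation}(a), $u\leq p^{(i)}$. The point $p^{(i)}$ has degree $i$ and lies in $O$, so $u\in O$. Thus $O_{\leq a}$ contains both $O^*_{\leq a}$ and $\tilde v$, a contradiction.

It follows that $|O_{\leq a+j}|\leq|O^*_{\leq a+j}|$ for all $j\geq0$. By Eqs.~\eqref{h0-formula} and \eqref{ell-star}, $A$ is persistent.
\end{proof}

\begin{theorem}\label{low-theorem}
On any smooth complete intersection curve, every line bundle of degree $e$ with $\min\{e,\,2g-2-e\}<a_1d/4$ satisfies Noether's bound.
\end{theorem}

\begin{proof}
Let $A$ be such a bundle. By Corollary~\ref{duality} we may assume $e<a_1d/4$, and by Lemma~\ref{persistent-noether} it suffices to show that $A$ is persistent. If $h^0(A)\leq1$, only $\lambda=0$ can occur in the definition, and multiplication by a nonzero section gives the required inequality.

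If $h^0(A)\geq2$, let $A_0\subset A$ be the subsheaf generated by the global sections. By Proposition~\ref{bogomolov}, $H^0(A_0^{-1}(a_1))\neq0$. So $A_0$ is persistent by Proposition~\ref{subsheaf}. Since $h^0(A_0)=h^0(A)$ and $h^0(A_0(j))\leq h^0(A(j))$, the bundle $A$ is persistent as well.
\end{proof}

\section{Examples}\label{examples-section}

The semigroups below are computed with Lemma~\ref{counting}.

\begin{example}
For type $(2,b)$ one has $\Lambda=\langle b,\,2b-1\rangle$. For $b=3$ its elements up to $2g-2=6$ are $0,3,5,6$. These are the first terms of the gonality sequence of a canonical curve of genus $4$. Theorem~\ref{space-theorem} applies whether the quadric is smooth or a cone.
\end{example}

\begin{example}
Let $C\subset\PP^3$ be any smooth curve of type $(4,4)$, so that $d=16$ and $g=33$. Then
$$
\Lambda=\langle12,15,16\rangle=\{0,\,12,\,15,\,16,\,24,\,27,\,28,\,30,\,31,\,32,\,36,\ldots\}.
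$$
By Theorem~\ref{space-theorem}, $C$ carries no $g^4_{23}$, no $g^5_{26}$ and no $g^7_{29}$, and the quadrics cut out its only $g^9_{32}$. The curve defined by Eq.~\eqref{hyperflex} carries a $g^4_{24}$, a $g^5_{27}$ and a $g^7_{30}$.
\end{example}

\begin{example}
Let $C\subset\PP^4$ be a smooth curve of type $(5,5,5)$. Then
$$
\Lambda=\langle100,120,124,125\rangle=\{0,\,100,\,120,\,124,\,125,\,200,\ldots\}
$$
and $a_1d/4=156.25$. By Corollary~\ref{projection}, the gonality of $C$ is computed by the projection from a plane. Theorem~\ref{low-theorem} gives $d_2(C)\geq120$, $d_3(C)=124$ and $d_4(C)=125$, and it shows that the hyperplanes cut out the only $g^4_{125}$.

For the next term, $d_5(C)\geq200$ if $C$ is general (Theorem~\ref{general-theorem}), and $d_5(C_0)=200$ (Theorem~\ref{extremal-theorem}). For an arbitrary smooth curve of this type, Theorem~\ref{low-theorem} gives only $d_5(C)\geq157$.
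\end{example}

\end{document}
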